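\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newenvironment{pf}[1][Proof]{\noindent{\it #1.} }{\hfill$\Box$\par\medskip}

\newcommand{\pa}{\partial}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\oh}{\tfrac12}
\newcommand{\sm}{\setminus}

\begin{document}

\begin{center}
{\Large\bf Midsections of causal slices\\[1mm] in arbitrary dimension and topology}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\bf Abstract.} Durhuus and Jonsson characterised the coloured cell complexes that occur as midsections of 3-dimensional causal slices over the sphere and the disc. We give a characterisation in every dimension $D$, over all compact manifolds with or without boundary, and for both topological and piecewise linear slices. For 4-dimensional slices over the sphere or the torus the conditions can be checked in polynomial time. Whether a coloured sphere is a midsection is decidable for $D\le5$ and undecidable for $D\ge7$, while for $D=6$ the question is equivalent to recognising the 4-sphere.

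\section{Introduction}

A causal triangulation is a stack of slices, each of which is a triangulated cylinder $M\times[0,1]$ with red vertices at one end, blue vertices at the other and none in between. These triangulations are the configurations of a discrete model of quantum gravity, reviewed in \cite{agjl}. Cutting a slice halfway gives its midsection, a cell complex of one dimension less with red and blue edges. The question addressed here is which coloured cell complexes arise in this way.

Midsections were used in \cite{ajl,ajlv} to study the 3-dimensional model. Durhuus and Jonsson used them in \cite{DJ1} to bound the number of causal triangulations, and in \cite{DJ2} they characterised them for $M$ the 2-sphere or the 2-disc. Their proof rests on the Jordan curve theorem and, for the sphere, on the Poincar\'e conjecture, which they expected to be avoidable. They left the higher-dimensional problem open. Savoy \cite{sav} has since described slices of any dimension by sequences of maps between abstract cell complexes, in a framework that assumes no manifold structure. Sections of this kind through closed 3-manifolds were studied by Spreer \cite{spr}. To our knowledge no characterisation was available in the physical dimension $D=4$.

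Our main result, Theorem \ref{thm1}, solves the problem for all $D$ and all compact $M$. It is stated in Sec.~\ref{s3} and proved in Sec.~\ref{s4}. A coloured cell complex has two projections, which contract the blue and the red edges, respectively. We keep the first condition of \cite{DJ2}, that no two vertices are joined by paths of both colours, and replace all the others by the requirement that the projections have contractible fibres. For $D\le4$ nothing more is needed. For $D\ge5$ certain complexes surrounding the fibres must also be simply connected.

As in \cite{DJ1,DJ2}, a slice is only assumed to be homeomorphic to a cylinder. In Sec.~\ref{s5} we characterise the piecewise linear slices as well. This leads to elementary criteria for $D=3$ and any surface, and for $D=4$ and the usual spatial topologies, whose proofs do not use the Poincar\'e conjecture. In Sec.~\ref{s6} we show that the complications in higher dimensions are real. A 5-dimensional slice can have a midsection that is not a manifold, and for $D\ge7$ no algorithm can recognise the midsections among coloured spheres.

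The reconstruction of a simplicial complex from its midsection is taken from \cite{DJ1,DJ2}. The remaining tools come from the theory of cell-like maps. Our piecewise linear criterion is a two-sided analogue of Cohen's theorem on transversely cellular maps \cite{coh}, see also \cite{coh2}, and the additional condition for $D\ge5$ is modelled on McMillan's cellularity criterion \cite{mcm}.

\section{Preliminaries and notation}\label{s2}

Complexes are finite, are considered up to colour preserving isomorphism, and are not distinguished from their underlying polyhedra. A manifold is a topological manifold, possibly with boundary. PL means piecewise linear, and we use \cite{RS} for standard PL topology. Homology has integer coefficients. Connected, acyclic and contractible spaces are non-empty. Throughout, $D=n+1\ge2$.

A \emph{coloured simplicial complex} $K$ has red and blue vertices. The simplices with only red vertices form its \emph{red part} $R$, and those with only blue vertices form its \emph{blue part} $B$. These simplices are called monocoloured and the others two-coloured. We write $\sigma\tau$ for the simplex spanned by disjoint simplices $\sigma$ and $\tau$.

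\begin{definition}
Let $M$ be a compact connected $n$-manifold. A \emph{causal $M$-slice} is a coloured simplicial complex $K$ for which there is a homeomorphism
$$
(K;R,B)\cong(M\times[0,1];M\times0,M\times1).
$$
It is a \emph{PL slice} if $M$ and the homeomorphism can be chosen PL. The set of all causal slices of dimension $D$, with $M$ arbitrary, is denoted by $\cC_D$.
\end{definition}

For $M=S^n$ these are the causal slices of \cite{DJ1}. For $M$ the 2-disc they are the disc-slices of \cite{DJ2}, since a 3-ball with two disjoint discs in its boundary is a cylinder over either disc.

The height function $h:K\to[0,1]$ is linear on simplices, with value $0$ on $R$ and $1$ on $B$. The \emph{midsection} is $S_K=\{h=\oh\}$. It has one cell $\sigma\times\tau$ for each two-coloured simplex $\sigma\tau$, where $\sigma$ is red and $\tau$ is blue. The projections onto the factors define PL maps
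$$
p:S_K\to R,\qquad q:S_K\to B.
$$
If every monocoloured simplex is a face of a two-coloured one, then $K$ is the double mapping cylinder
\begin{equation}\label{cyl}
K=R\cup_p\big(S_K\times[0,1]\big)\cup_qB .
\end{equation}

A \emph{coloured cell complex} is a complex of convex cells with red and blue edges in which each cell is combinatorially a product of two simplices, the edges parallel to the first factor being red and the others blue. Every midsection is such a complex. A \emph{blue cluster} is a connected component of the union of the cells without red edges, and may be a single vertex. Red clusters are defined likewise. All definitions and arguments given for one colour apply equally to the other.

We next collect what we need from topology. A \emph{homology $m$-manifold without boundary} is a Euclidean neighbourhood retract (ENR) with the local homology of $\RR^m$ at each point. A polyhedron $X$ is a \emph{homology $m$-manifold with boundary} $\pa X$ if the local homology vanishes along the subpolyhedron $\pa X$, and $X\sm\pa X$ and $\pa X$ are homology manifolds without boundary, of dimensions $m$ and $m-1$. The links in $X$ are again homology manifolds, with the homology of a sphere or a point, so $X$ is a PL manifold if $m\le3$. If $X$ is a polyhedron and $X\times\RR$ is an $(m+1)$-manifold, then $X$ is a homology $m$-manifold and $\pa(X\times\RR)=\pa X\times\RR$, by the K\"unneth formula.

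A proper surjection $f:X\to Y$ of ENRs is \emph{cell-like} if each point inverse can be contracted in each of its neighbourhoods. Equivalently, $f^{-1}(U)\to U$ is a homotopy equivalence for every open $U\subset Y$ \cite{lac}. In particular, composites of cell-like maps are cell-like. For an open cover $\cU$ of $Y$, two maps into $Y$ are \emph{$\cU$-close} if their values at each point lie in a common member of $\cU$. We call $f$ \emph{approximable} if it is $\cU$-close to a homeomorphism for every $\cU$. The following theorems will be used.

\begin{itemize}
\item[(T1)] A polyhedral homology $m$-manifold without boundary, $m\ge3$, is a manifold if and only if the link of every point is simply connected. For $m\ge5$ this is due to Cannon and Edwards \cite{can,edw}, and for $m=4$ it follows from Perelman's theorem \cite{per}. Only vertices need to be checked, since the other links are suspensions of connected spaces.
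\item[(T2)] A cell-like map between $m$-manifolds without boundary is approximable. This is due to Siebenmann \cite{sie} for $m\ge5$, to Quinn \cite{q1} for $m=4$, and to Armentrout \cite{arm}, given \cite{per}, for $m=3$. It is classical for $m\le2$.
\item[(T3)] For each open cover $\cU$ of a manifold there is an open cover $\cV$ such that any homeomorphism $\cV$-close to the identity is isotopic to the identity through homeomorphisms $\cU$-close to it \cite{cer}.
\item[(T4)] A connected homology $m$-manifold without boundary, $m\ge4$, which has an open subset homeomorphic to $\RR^m$ is the image of an $m$-manifold without boundary under a cell-like map \cite{q2}.
\end{itemize}

Let $f:Z'\to Z$ be a proper map of locally compact metric spaces which is approximable over an open set $U\subsetneq Z$. Over $U$ we may replace $f$ by a homeomorphism $g$ with $d(g(x),f(x))\le d(f(x),Z\sm U)$. The resulting map is continuous, and it is proper if $g$ is close enough to $f$. We call this \emph{straightening $f$ over $U$}. If $f$ is bijective over $Z\sm U$, the result is a homeomorphism, as close to $f$ as desired.

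\section{Slices and midsections}\label{s3}

Let $K$ be a coloured simplicial complex, $\sigma$ a red simplex and $L_\sigma=\lk(\sigma,K)$ its link. We associate three complexes with $\sigma$:
\begin{itemize}
\item the \emph{fibre} $F_\sigma$ is the blue part of $L_\sigma$;
\item the \emph{rim} $E_\sigma$ is the midsection of $L_\sigma$;
\item the \emph{block} $N_\sigma$ is the part $\{h\ge\oh\}$ of $L_\sigma$, which deformation retracts onto $F_\sigma$.
\end{itemize}
All three can be read off from $S_K$. The fibre consists of the $\tau$ for which $\sigma\times\tau$ is a cell, and it is a copy of $p^{-1}(y)$ for any interior point $y$ of $\sigma$. The cells of the rim correspond to the cells $\sigma\rho\times\tau$ of $S_K$. For a vertex $v$, the part of $N_v$ in a two-coloured simplex $\rho\tau$ is combinatorially $v\rho\times\tau$. Hence $N_v$ is isomorphic to the union of the closed cells of $S_K$ that meet $p^{-1}(v)$, and we regard it as a subcomplex of $S_K$.

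The following lemma is the construction of \cite{DJ1,DJ2} in arbitrary dimension.

\begin{lemma}\label{comb}
The map $K\mapsto S_K$ is a bijection from the coloured simplicial complexes in which all fibres are non-empty and the fibres of vertices are connected, onto the coloured cell complexes satisfying
\begin{itemize}
\item[$(\alpha)$] Two vertices joined by a red path and also by a blue path are equal.
\end{itemize}
\end{lemma}

\begin{pf}
A vertex of $S_K$ is determined by its images under $p$ and $q$. Since $p$ is constant on blue edges and $q$ on red edges, $S_K$ satisfies $(\alpha)$.

Let $S$ satisfy $(\alpha)$. Introduce a red vertex for each blue cluster and a blue vertex for each red cluster. Label each vertex of $S$ by the two clusters containing it. By $(\alpha)$ the labels are distinct. The labels of the vertices of a cell therefore form a product $\sigma\times\tau$, and the faces of the cell correspond to the products of non-empty subsets of $\sigma$ and $\tau$. Let $K_S$ consist of the simplices $\sigma\tau$ and their faces. A cell is determined by its vertices, so the midsection of $K_S$ is $S$. Its fibres are non-empty, and those of the vertices are the clusters.

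If $K$ is as in the statement, the clusters of $S_K$ are the fibres of the vertices of $K$, and $K$ is generated by its two-coloured simplices. Hence $K_{S_K}=K$.
\end{pf}

For $S$ satisfying $(\alpha)$, the symbols $R$, $B$, $F_\sigma$ and so on refer to $K=K_S$. Suppose that $S_K$ is a homology manifold. The \emph{side} $C$ of $K$ consists of the simplices $\sigma\tau$ with $\sigma\times\tau\subset\pa S_K$ and their faces, so that $S_C=\pa S_K$. The monocoloured simplices of $C$ are called \emph{lateral}. A lateral simplex $\sigma$ also has a link $L^\pa_\sigma$, a fibre $F^\pa_\sigma$, a rim $E^\pa_\sigma$ and a block $N^\pa_\sigma$ formed in $C$.

\begin{lemma}\label{nec}
If $K\in\cC_D$, then $S_K\times\RR$ is a connected $D$-manifold and
\begin{itemize}
\item[$(\kappa)$] Every fibre $F_\sigma$ is contractible, and so is $F^\pa_\sigma$ for every lateral $\sigma$.
\end{itemize}
\end{lemma}

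\begin{pf}
The set $K\sm(R\cup B)=S_K\times(0,1)$ corresponds to $M\times(0,1)$, which gives the first claim. Taking the closure of its boundary, we see that $C$ corresponds to $\pa M\times[0,1]$.

The open star $U$ of a red simplex $\sigma$ is a contractible manifold, and $U\cap R$ is a closed subset of its boundary. The manifolds $U$ and $U\sm R$ have the same interior, so $U\sm R$ is contractible too. On the other hand,
$$
U\sm R\cong\operatorname{int}\sigma\times(0,1)\times\big(L_\sigma\sm\lk(\sigma,R)\big),
$$
and the last factor deformation retracts onto $F_\sigma$. The same argument applies in $C$.
\end{pf}

\begin{lemma}\label{hom}
Let $S$ be a coloured homology $n$-manifold satisfying $(\alpha)$ and $(\kappa)$. Then $R$ is a homology $n$-manifold with $\pa R=R\cap C$, and the maps $p:S\to R$ and $p:\pa S\to\pa R$ are cell-like. Moreover, $E_\sigma\simeq\lk(\sigma,R)$ for every red $\sigma$, and $E^\pa_\sigma\simeq\lk(\sigma,\pa R)$ if $\sigma$ is lateral.
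\end{lemma}

\begin{pf}
By $(\kappa)$ the maps $S\to R$ and $\pa S\to R\cap C$ are cell-like. Let $y$ be an interior point of $\sigma$ and put $F=p^{-1}(y)$. Being contractible, $F$ has an orientable neighbourhood, and Poincar\'e--Lefschetz duality gives
$$
H_k(R,R\sm y)\cong H_k(S,S\sm F)\cong H^{n-k}(F,F\cap\pa S).
$$
If $\sigma$ is lateral, then $F\cap\pa S\cong F^\pa_\sigma$ is contractible and these groups vanish. Otherwise $F\cap\pa S$ is empty and they are the local homology groups of $\RR^n$. The same calculation in $\pa S$ shows that $R\cap C$ is a homology $(n-1)$-manifold without boundary.

The projection $E_\sigma\to\lk(\sigma,R)$ has the fibre $F_{\sigma\rho}$ over the simplex $\rho$. It is therefore cell-like, and hence a homotopy equivalence. The same holds in $C$.
\end{pf}

We also need a version of (T1) with boundary, which is proved at the end of Sec.~\ref{s4}.

\begin{lemma}\label{rec}
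A triangulated homology $n$-manifold $R$, $n\ge4$, is a manifold if and only if $\lk(\sigma,R)$ is simply connected whenever $\sigma$ is a vertex of $R$ or a simplex of $\pa R$, and $\lk(v,\pa R)$ is simply connected for each vertex $v$ of $\pa R$.
\end{lemma}

\begin{definition}
Let $\cS_D$ be the set of coloured cell complexes $S$ for which $S\times\RR$ is a connected $D$-manifold and which satisfy $(\alpha)$, $(\kappa)$ and, if $D\ge5$, also
\begin{itemize}
\item[$(\pi)$] The rim $E_\sigma$ is simply connected whenever $\sigma$ is a vertex or a lateral simplex, and $E^\pa_v$ is simply connected for each lateral vertex $v$.
\end{itemize}
\end{definition}

\begin{remark}{\rm
If $S$ has no boundary there are no lateral simplices. Then $(\kappa)$ says that $p$ and $q$ have contractible point inverses, and $(\pi)$ says that each cluster has a simply connected rim. The condition on $S\times\RR$ says that $S$ is a connected manifold if $D\le4$. For $D\ge5$ and no boundary it says, by (T1), that $S$ is a connected homology manifold.

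For $D=3$ the fibres of vertices are the clusters, those of edges are given by the strips of quadrangles, and those of triangles are finite sets. The conditions $(\beta_1)$, $(\gamma)$ and $(\delta)$ of \cite{DJ2} concern these three kinds of fibres, and $(\beta_2)$ concerns the fibres $F^\pa_\sigma$.}
\end{remark}

The two ends of a slice are manifolds, so Lemmas \ref{comb}--\ref{rec} show that $K\mapsto S_K$ maps $\cC_D$ injectively into $\cS_D$. Our main result is that there are no further constraints.

\begin{theorem}\label{thm1}
For every $D\ge2$ the map $K\mapsto S_K$ is a bijection from $\cC_D$ onto $\cS_D$. If $K$ is an $M$-slice and $S_K$ is a manifold, then $S_K$ is homeomorphic to $M$.
\end{theorem}

\section{Proof of the main result}\label{s4}

We shall replace $S$ by a manifold $M$ that maps onto it, show that the double mapping cylinder built from $M$ is a product, and compare that cylinder with $K_S$. The first two lemmas extend (T2) and (T4) to spaces with boundary by standard collar arguments, compare \cite{sie,q2}.

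\begin{lemma}\label{app}
Let $f:X\to Y$ be a cell-like map of $m$-manifolds which restricts to a cell-like map $\pa X\to\pa Y$, and let $\cU$ be an open cover of $Y$. There is a homotopy $f_t$, $0\le t\le1$, with $f_0=f$, such that $f_t$ is a homeomorphism $\cU$-close to $f$ for all $t>0$.
\end{lemma}

\begin{pf}
Suppose first that $f$ is approximable. Take open covers $\cU_k$ refining $\cU$ whose meshes tend to $0$. By (T3), any two homeomorphisms sufficiently close to $f$ are joined by an isotopy that stays $\cU_k$-close to $f$. We can thus choose homeomorphisms $f_{1/k}$, $k\ge1$, such that $f_{1/(k+1)}$ and $f_{1/k}$ are joined by such an isotopy. Running these isotopies over the intervals $[\frac1{k+1},\frac1k]$ gives the homotopy. By (T2) the lemma therefore holds when there is no boundary.

It remains to show that $f$ is approximable in general. Let $g_t:\pa X\to\pa Y$ be a homotopy as in the lemma for the restriction of $f$. Attach collars to form $X^+=X\cup(\pa X\times[0,1])$ and similarly $Y^+$, and extend $f$ by $f^+(x,t)=(g_t(x),t)$. If the $g_t$ are close enough to $g_0$, then $f^+$ is proper. It is cell-like over the interior of $Y^+$ and bijective over the boundary. By (T2) we may straighten it over the interior, so it is approximable.

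The retractions $c_X:X^+\to X$ and $c_Y:Y^+\to Y$ are approximable, because the boundary of a manifold has arbitrarily thin collars. Hence $c_Yf^+$ is approximable. By the choice of $g_t$ it can be made arbitrarily close to $fc_X$, so $fc_X$ is approximable as well. Finally, if $G$ and $c$ are homeomorphisms close to $fc_X$ and $c_X$, respectively, then $Gc^{-1}$ is close to $f$.
\end{pf}

\begin{lemma}\label{res}
Let $S$ be a compact connected polyhedral homology $n$-manifold. There are a compact $n$-manifold $M$ and a cell-like map $g:M\to S$ which restricts to a cell-like map $\pa M\to\pa S$.
\end{lemma}

\begin{pf}
If $S$ is a manifold we take $g=\id$. We may therefore assume $n\ge4$ and, by (T4), $\pa S\neq\emptyset$. Choose a cell-like map $g_0:M_0\to\pa S$ from a closed $(n-1)$-manifold, using the identity if $n=4$ and (T4) otherwise. Put
$$
S^+=S\cup_{g_0}\big(M_0\times[0,\infty)\big).
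$$
This ENR maps onto $S\cup(\pa S\times[0,\infty))$ by a cell-like map that is bijective over $S$, so the two spaces have the same local homology at the points of $S$. Thus $S^+$ is a homology $n$-manifold without boundary, and (T4) gives a cell-like map from an $n$-manifold onto $S^+$. Straighten this map over $M_0\times(0,2)$. The inverse image $M$ of $S\cup_{g_0}(M_0\times[0,1])$ is then a compact manifold whose boundary is mapped homeomorphically onto $M_0\times1$. Composing with the retraction onto $S$, whose point inverses are points or cones, we obtain $g$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm1}]
Let $S\in\cS_D$ and $K=K_S$. By Lemma \ref{hom}, $R$ and $B$ are homology $n$-manifolds. They are manifolds, automatically if $n\le3$, and by $(\pi)$ and Lemmas \ref{hom} and \ref{rec} if $n\ge4$. Take $g:M\to S$ from Lemma \ref{res}, with $g=\id$ if $S$ is a manifold.

The map $f=pg:M\to R$ satisfies the hypotheses of Lemma \ref{app}. With $f_t$ as in that lemma, $(x,t)\mapsto(f_t(x),t)$ induces a continuous bijection from the compact space $R\cup_f(M\times[0,1])$ onto $R\times[0,1]$. Hence this mapping cylinder is a product with ends $R$ and $M$. The same holds for $qg:M\to B$. Gluing the two cylinders along $M$ gives a space
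$$
K'=R\cup_{pg}\big(M\times[0,1]\big)\cup_{qg}B
$$
such that $(K';R,B)\cong(M\times[0,1];M\times0,M\times1)$.

By \eqref{cyl}, $g\times\id$ induces a map $K'\to K$ which is the identity on $R\cup B$. Over the complement of $R\cup B$ it is the map $M\times(0,1)\to S\times(0,1)$ of $D$-manifolds, which is approximable by Lemma \ref{app}. Straightening gives a homeomorphism $(K';R,B)\to(K;R,B)$. Thus $K$ is an $M$-slice with midsection $S$. The last statement of the theorem follows because a slice determines its spatial manifold, namely $R$, up to homeomorphism.
\end{pf}

\begin{pf}[Proof of Lemma \ref{rec}]
We begin with an observation. Let $A$ be a subcomplex of a simplicial complex $X$ such that $\lk(\eta,X)$ is contractible for every simplex $\eta$ of $A$. Then $X\sm A\simeq X$. To see this, remove the open simplices of $A$ in order of increasing dimension. When $\eta$ is to be removed, the current space $X'$ is the union of two open sets, namely $X'\sm\operatorname{int}\eta$ and the open star of $\eta$ in $X$. The star is contractible, and so is the intersection, which has the homotopy type of $\lk(\eta,X)$. Hence the removal does not change the homotopy type.

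For $\sigma$ in $\pa R$ put $P_\sigma=\lk(\sigma,R)\sm\lk(\sigma,\pa R)$. The observation shows that $P_\sigma\simeq\lk(\sigma,R)$, provided all simplices of $\pa R$ properly containing $\sigma$ have contractible links in $R$. By downward induction on the dimension, all the $P_\sigma$ are contractible if and only if all the links $\lk(\sigma,R)$, $\sigma\in\pa R$, are contractible. These links are acyclic, so this is equivalent to their being simply connected. By (T1), the conditions of the lemma therefore say that $R\sm\pa R$ and $\pa R$ are manifolds and that each $P_\sigma$ is contractible.

If $R$ is a manifold these statements hold, since $P_\sigma$ has the homotopy type of the interior of a contractible manifold, the open star of $\sigma$.

Conversely, assume they hold. In the barycentric subdivision of $R$, colour the vertices in $\pa R$ red and the others blue, so that the red part is $\pa R$. Let $Y$ be the midsection of this complex and $p':Y\to\pa R$ its projection. If $y$ is an interior point of $\sigma\in\pa R$, then
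$$
p'^{-1}(y)\simeq\lk(y,R)\sm\lk(y,\pa R)\simeq P_\sigma,
$$
as one sees by computing the middle term in the two triangulations. Hence $p'$ is cell-like. The neighbourhood $\{h<1\}$ of $\pa R$ is $\pa R\cup_{p'}(Y\times[0,1))$, and $p'\times\id$ maps it properly onto $\pa R\times[0,1)$ and bijectively over $\pa R\times0$. The open subset $Y\times(0,1)$ of $R\sm\pa R$ is a manifold, so by (T2) we may straighten over $\pa R\times(0,1)$. This shows that $\pa R$ has a collar, and so $R$ is a manifold.
\end{pf}

\section{PL slices and low dimensions}\label{s5}

This section does not use (T1)--(T4).

\begin{lemma}\label{col}
Let $L$ be a coloured simplicial complex which is a PL $m$-manifold near its red part $P$, and let $P$ be an $(m-1)$-dimensional PL submanifold of the boundary. Then $\{h\le\oh\}$ is a PL product with ends $P$ and $S_L$, and $\{h\ge\oh\}$ is PL homeomorphic to $L$.
\end{lemma}

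\begin{pf}
For $0<t<1$ the set $\{h\le t\}$ is a regular neighbourhood of $P$ with frontier $\{h=t\}$. Since $P$ is locally collared, such a neighbourhood is a collar \cite[Ch.~3]{RS}. This proves the first claim. The second follows because $\{h\le\frac34\}$ and $\{\oh\le h\le\frac34\}$ are both products with $\{h=\frac34\}$ as one end.
\end{pf}

Call a monocoloured simplex $\sigma$ \emph{regular} if $L_\sigma$ is a PL ball of dimension $n-\dim\sigma$ and, when $\sigma$ is lateral, $L^\pa_\sigma$ is a PL ball of dimension $n-1-\dim\sigma$.

\begin{lemma}\label{link}
Suppose that $S_K$ is a PL $n$-manifold, that all fibres are non-empty, and that every monocoloured simplex properly containing $\sigma$ is regular. Put $m=n-\dim\sigma$. Then $L_\sigma$ is a PL $m$-manifold, PL homeomorphic to $N_\sigma$. If $\sigma$ is lateral, then $L^\pa_\sigma$ is a PL $(m-1)$-manifold, PL homeomorphic to $N^\pa_\sigma$.
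\end{lemma}

\begin{pf}
Let $\sigma$ be red and let $P$ be the red part of $L_\sigma$. Put $L^\pa_\sigma=\emptyset$ if $\sigma$ is not lateral. The link of a simplex $\eta$ in $L_\sigma$ is $\lk(\sigma\eta,K)$. If $\eta$ is red, this is a ball by assumption. Otherwise it is the link of a cell of $S_K$, so it is a ball if $\sigma\eta\in C$ and a sphere if not. In all cases its dimension is $m-1-\dim\eta$. Hence $L_\sigma$ is a PL $m$-manifold with boundary $P\cup L^\pa_\sigma$.

In the same way $L^\pa_\sigma$ is a PL $(m-1)$-manifold with boundary $P\cap L^\pa_\sigma$. Thus $P$ is the complement in $\pa L_\sigma$ of the interior of a PL submanifold of codimension zero, and is itself such a submanifold. Now apply Lemma \ref{col} to $L_\sigma$ and to $L^\pa_\sigma$.
\end{pf}

\begin{theorem}\label{thm2}
Let $M$ be a compact connected PL manifold. The map $K\mapsto S_K$ is a bijection from the PL slices over $M$ onto the coloured cell complexes which are PL homeomorphic to $M$, satisfy $(\alpha)$, and whose blocks $N_\sigma$ and $N^\pa_\sigma$ are all PL balls.
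\end{theorem}

\begin{pf}
If $K$ is a PL slice over $M$, then $S_K$ is PL homeomorphic to $M$ by Lemma \ref{col}. The monocoloured simplices lie in $\pa K$, and the lateral ones lie in the boundary of $C\cong\pa M\times[0,1]$. They are therefore regular, and the blocks are balls by Lemma \ref{link}. Condition $(\alpha)$ and injectivity follow from Lemma \ref{comb}.

Conversely, let $S$ be as stated and put $K=K_S$. Lemma \ref{link} and downward induction on the dimension show that all monocoloured simplices are regular. The proof of that lemma, with $K$ and $C$ in place of $L_\sigma$ and $L^\pa_\sigma$, shows that $K$ is a PL manifold and that $R$ and $B$ are PL submanifolds of $\pa K$ of codimension zero. By Lemma \ref{col} the two halves of $K$ are products with common end $S$.
\end{pf}

\begin{theorem}\label{thm3}
Let $M$ be a compact connected manifold of dimension at most $3$. Every $M$-slice is PL, and $K\mapsto S_K$ is a bijection from the $M$-slices onto the coloured cell complexes homeomorphic to $M$ that satisfy $(\alpha)$ and $(\kappa)$.

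In $(\kappa)$ one may replace ``contractible'' by ``acyclic'' if $\dim M\le2$, or if $M$ is $S^3$, the 3-ball, the 3-torus or $S^2\times S^1$.
\end{theorem}

\begin{pf}
By Lemmas \ref{comb} and \ref{nec}, the midsection of an $M$-slice determines the slice and satisfies $(\alpha)$ and $(\kappa)$. It is a homology manifold of dimension at most 3 and hence a PL manifold. By Theorem \ref{thm2} it suffices to show that the blocks of any such complex $S$ are balls, since $K_S$ is then a PL slice over $S$.

We use Lemma \ref{link} and downward induction. At each step the block is a compact acyclic PL manifold, so it is a ball if its dimension is at most 2. The remaining blocks are the 3-manifolds $N_v\subset S$, and by duality each is bounded by a 2-sphere. If $N_v$ is contractible it is a ball by \cite{per}.

For the four 3-manifolds listed, $\pi_1(M)$ is abelian and the universal cover embeds in $S^3$. An acyclic $N_v$ therefore lifts to the universal cover and embeds piecewise linearly in $S^3$. It is a ball by Alexander's theorem that a PL 2-sphere in $S^3$ bounds a ball on each side.
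\end{pf}

In the cases named in the second part of Theorem \ref{thm3} the proof does not use the Poincar\'e conjecture. For $M=S^2$ this confirms the expectation in \cite{DJ2}. For $M=S^3$ the criterion reduces to connectivity and counting. Recall that a 3-dimensional complex is strongly connected if every simplex lies in a tetrahedron and any two tetrahedra are joined by a chain of tetrahedra in which neighbours share a triangle.

\begin{corollary}
A coloured cell complex $S$ homeomorphic to $S^3$ is the midsection of a causal slice if and only if it satisfies $(\alpha)$ and the following conditions.
\begin{itemize}
\item[(a)] All fibres are connected.
\item[(b)] $R$ and $B$ are strongly connected 3-dimensional complexes.
\item[(c)] For each colour, the Euler characteristic of the union of the clusters equals the number of clusters.
\end{itemize}
\end{corollary}

\begin{pf}
The conditions are necessary by Theorem \ref{thm3}. Assuming them, we show that all fibres are acyclic. Let $\sigma$ be a red vertex or a closed red edge. Then $R\sm\sigma$ is connected by (b), and so is its inverse image under $p$ by (a). Alexander duality gives
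\begin{equation}\label{alex}
H^2(p^{-1}\sigma)=H^3(p^{-1}\sigma)=0.
\end{equation}
For a vertex $v$ it follows that $\chi(F_v)\le1$, with equality only if $F_v$ is acyclic. By (c) equality holds for all $v$.

For an edge $e=vw$ we have $p^{-1}(e)=F_v\cup(e\times F_e)\cup F_w$. Hence $\tilde H^j(F_e)\cong\tilde H^{j+1}(p^{-1}e)$, and $F_e$ is acyclic by (a) and \eqref{alex}.

For a triangle $t$ the fibre is a connected graph. Its vertices have degree at most 2, because each 2-cell of $S$ lies in exactly two 3-cells. Some vertex has degree at most 1, because $t$ lies in a red tetrahedron. So $F_t$ is a path. Finally, the fibre of a tetrahedron is a point by (a).
\end{pf}

\section{Slices of dimension five and higher}\label{s6}

In this section $M$ is closed. If $S_K$ is a closed PL manifold and $\sigma$ is red, then $L_\sigma\sm\lk(\sigma,R)$ is a PL manifold without boundary in which $N_\sigma$ is a regular neighbourhood of $F_\sigma$. Thus $N_\sigma$ is a compact PL manifold of dimension $n-\dim\sigma$ with boundary $E_\sigma$.

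We use the standard triangulation of $M\times[0,1]$ determined by a triangulation of $M$ with ordered vertices. It consists of the simplices
$$
(x_0,0)\cdots(x_i,0)\,(x_i,1)\cdots(x_k,1)
$$
and their faces, where $x_0<\dots<x_k$ span a simplex of $M$. We colour $M\times0$ red and $M\times1$ blue.

We first show that $\cS_D$ contains complexes that are not manifolds. In particular Lemma 1 of \cite{DJ1}, which is applied there for $D\le4$, does not extend to $D=5$.

\begin{proposition}
There is a causal $S^4$-slice whose midsection is not a manifold.
\end{proposition}

\begin{pf}
Let $\Lambda$ be a triangulated 3-sphere with two disjoint subcomplexes $V$ and $V'$, solid tori that form a regular neighbourhood of the Hopf link. Let $Z$ be the suspension of $\Lambda$ and $z$ a suspension vertex. Order the vertices so that those of $V'$ precede $z$ and those of $V$ follow it. Let $K_0=Z\times[0,1]$, $r=(z,0)$ and $b=(z,1)$. The link of the edge $rb$ is a copy of $\Lambda$ in which $V$ is blue and $V'$ is red.

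Let $J$ be the square knot, $G$ its exterior in $S^3$, and $X$ the exterior of a smooth disc bounded by $J$ in the 4-ball. Then $\pa X$ is the union of $G$ and a solid torus whose meridian is the longitude of $J$. Identify this solid torus with $V$ so that the meridian of $J$ is the preferred longitude of $V$ in $\Lambda$. Triangulate $X$ with $G$ as a subcomplex and $V$ as a full subcomplex, and form the blue complex $T=(b*G)\cup X$, where $*$ denotes the join. The inclusion $G\subset X$ is a homology isomorphism, and the meridian of $J$ normally generates $\pi_1(X)$. Hence $T$ is contractible. Also, $T\sm b$ and $(b*V)\sm b$ are PL manifolds with the same boundary.

The subcomplex $r*b*V$ meets the rest of $K_0$ in $r*(V\cup b*\pa V)$. Replace it by $r*T$, and perform the same operation on $V'$ with the colours exchanged. Call the result $K$. The new monocoloured simplices have one-point fibres, and the only old fibres that change are $F_r$ and $F_b$. In $F_r$ the contractible subcomplex $b*V$ is replaced by the contractible subcomplex $T$, with the same quotient, so $F_r$ remains contractible. So does $F_b$. Thus $(\kappa)$ holds, and $K=K_{S_K}$ by Lemma \ref{comb}.

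The link of $b$ in the new blue part $B$ is $(\Lambda\sm V)\cup G\cong S^3$, so $B$ is a PL manifold, and likewise $R$. The midsection is a PL manifold away from the vertex $r\times b$. The link of that vertex consists of two copies of $G$, glued so that meridians and longitudes are exchanged. This is a homology sphere, and it is not simply connected because it contains an incompressible torus. By (T1), $S_K\times\RR$ is a manifold but $S_K$ is not. Condition $(\pi)$ holds by Lemma \ref{hom}, so $K$ is a slice by Theorem \ref{thm1}. Finally, $B\simeq B/T=Z/(z*V)\simeq S^4$, and hence $B$ is homeomorphic to $S^4$ by \cite{fre}.
\end{pf}

The next lemma shows that any connected submanifold of codimension zero can occur as a block.

\begin{lemma}\label{real}
Let $M$ be a closed connected triangulated PL $n$-manifold, $n\ge4$, and let the subcomplex $Q$ be a connected PL $n$-manifold with non-empty boundary. One can construct from $M$ and $Q$ a coloured cell complex $S$, PL homeomorphic to $M$ and satisfying $(\alpha)$, such that
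\begin{itemize}
\item[(i)] $(\kappa)$ holds if and only if $Q$ is contractible;
\item[(ii)] $(\pi)$ holds if and only if $\pa Q$ is simply connected;
\item[(iii)] $K_S$ is a PL slice if and only if $Q$ is a PL ball.
\end{itemize}
\end{lemma}

\begin{pf}
Let $W$ be the closure of $M\sm Q$ and let $Q'=(Q\times1)\cup(\pa Q\times[0,1])$, which is PL homeomorphic to $Q$. With a new red vertex $v$, put
$$
K=(W\times[0,1])\cup(v*Q').
$$
The space $K\sm v$ is the union of the PL manifolds $W\times[0,1]$ and $Q'\times[0,1)$ along $\pa Q\times[0,1]$, which has codimension zero in both boundaries. It is therefore a PL manifold, and its boundary is $(R\sm v)\cup B$, where $B=M\times1$. By Lemma \ref{col}, $S=S_K$ is PL homeomorphic to $M$.

Every monocoloured simplex lies in a two-coloured one, and all except possibly $v$ are regular. By Lemma \ref{link}, $N_v\cong L_v=Q'$ and all other blocks are balls. Hence $K=K_S$ by Lemma \ref{comb}, and (i) and (ii) follow. Claim (iii) follows from Theorem \ref{thm2}.
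\end{pf}

Mazur's manifold \cite{maz} is a contractible submanifold of $S^4$ whose boundary is not simply connected. Hence $(\pi)$ does not follow from the other conditions, even for PL spheres. In high dimensions no effective list of conditions can replace those of Theorem \ref{thm1}.

\begin{theorem}\label{thm4}
Consider the problem of deciding whether a coloured cell complex, known to be PL homeomorphic to $S^{D-1}$, is the midsection of a causal slice.
\begin{itemize}
\item[(i)] For $D\le4$ it can be solved in polynomial time.
\item[(ii)] For $D=5$ it is decidable.
\item[(iii)] For $D=6$ it is decidable if and only if one can decide whether a closed PL 4-manifold is homeomorphic to $S^4$.
\item[(iv)] For each $D\ge7$ it is undecidable.
\end{itemize}
\end{theorem}

\begin{pf}
Condition $(\alpha)$ and acyclicity of the fibres can be tested in polynomial time, so (i) follows from Theorem \ref{thm3}.

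Let $\mathrm H_m$ be the problem of deciding whether a PL homology $m$-sphere is simply connected. It is trivial for $m\le2$ and decidable for $m=3$ \cite{tho,per}. By \cite{fre}, $\mathrm H_4$ is equivalent to the recognition problem in (iii). For $m\ge5$ it is undecidable by a theorem of Novikov, see \cite{vkf,fhk}. It therefore suffices to reduce our problem to the $\mathrm H_m$ with $m\le n-1$ and, for $n\ge5$, to reduce $\mathrm H_{n-1}$ to our problem.

Let $n\ge4$, and suppose that $S$ satisfies $(\alpha)$ and has acyclic fibres. The rims $E_v$ bound acyclic manifolds and so are homology $(n-1)$-spheres. Thus $(\pi)$ can be tested with $\mathrm H_{n-1}$. If $(\pi)$ holds, van Kampen's theorem shows that each $N_v\subset S$ is simply connected, and hence contractible. The other blocks are acyclic manifolds of dimension at most $n-1$. Those of dimension at most 2 are balls. Each of the rest is contractible if and only if its double, a homology sphere, is simply connected. By Theorem \ref{thm1} this gives the first reduction.

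Now let $\Sigma$ be a PL homology $(n-1)$-sphere, $n\ge5$. By Kervaire \cite{ker} it bounds a contractible PL manifold. The double of that manifold is a PL sphere by the generalised Poincar\'e theorem. Hence some PL triangulation of $S^n$ has a subcomplex $Q$ which is a connected PL $n$-manifold with boundary PL homeomorphic to $\Sigma$. Such a pair can be found by exhaustive search, since PL homeomorphism of finite complexes, and with it the property of being a PL sphere or manifold, has a finite certificate. Any such $Q$ is acyclic by the Mayer--Vietoris sequence, and it is simply connected if $\Sigma$ is, by van Kampen's theorem. The complex of Lemma \ref{real} is therefore a midsection exactly when $\Sigma$ is simply connected.
\end{pf}

Theorem B of the recent preprint \cite{two} states that triviality of balanced group presentations is undecidable, which implies that $S^4$ cannot be recognised. Granting that result, the problem in Theorem \ref{thm4} is decidable precisely when $D\le5$.

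We finally compare Theorems \ref{thm1} and \ref{thm2} in the first dimension where they differ.

\begin{proposition}
Let $D=5$.
\begin{itemize}
\item[(i)] All slices whose midsection is a closed PL manifold are PL slices if and only if every PL homotopy 4-sphere is PL homeomorphic to $S^4$.
\item[(ii)] All slices whose midsection is a PL sphere are PL slices if and only if every compact PL 4-manifold in $S^4$ bounded by a 3-sphere is a PL ball.
\end{itemize}
\end{proposition}

\begin{pf}
For such a slice, $(\kappa)$, $(\pi)$ and \cite{per} show that the blocks of dimension at most 3 are balls and that each $N_v\subset S_K$ is a contractible 4-manifold bounded by a 3-sphere. The stated property of 4-manifolds makes $N_v$ a ball, in case (i) by capping off its boundary. Theorem \ref{thm2} then applies.

For the converses use Lemma \ref{real} and Theorem \ref{thm1}. In (i) let $M$ be a homotopy sphere and $Q$ the complement of an open 4-simplex. In (ii) let $M=S^4$ and let $Q$ be the given submanifold, which is contractible as in the preceding proof.
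\end{pf}

The two properties are the statements of the 4-dimensional PL Poincar\'e and Schoenflies conjectures, respectively.

\section{Discussion}

The three conditions of Theorem \ref{thm1} play separate roles. Condition $(\alpha)$ makes the reconstruction a simplicial complex, $(\kappa)$ makes the two projections cell-like, and $(\pi)$ makes their images manifolds. The proof in Sec.~\ref{s4} uses the simplicial structure only to obtain these properties and \eqref{cyl}. It shows that the double mapping cylinder of any two cell-like maps from $S$ onto $n$-manifolds is a product, provided $S\times\RR$ is a manifold and the maps restrict to cell-like maps of the boundaries. This gives a sufficient condition that also applies to the singular triangulations mentioned in \cite{DJ2}.

Theorem \ref{thm3} describes the slices of the 4-dimensional model over $S^3$ or the 3-torus entirely in terms of complexes of tetrahedra and prisms in that manifold, by conditions that can be tested efficiently. It does not count these complexes. The enumeration problem raised in \cite{DJ2} is not addressed here, even for $D=3$.

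\end{document}
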